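\documentclass[twocolumn,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Optimal bounds on the phase-space area of a guided atom laser pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one decay curve from bichromatic superradiant pump-probe spectroscopy, together with the rms length $\sigma$ of an atomic beam, bounds the number of modes the beam occupies, whatever its quantum state. A Gaussian decay with coherence length ${\cal L}$ limits the phase-space area, defined through the purity, to $1.091\,\hbar\sigma/{\cal L}$. For independent atoms the constant is optimal. For correlated atoms the same bound holds for the relative motion of a pair, and the curve also certifies a macroscopically occupied mode. Within the single-mode scattering model, published data on a guided $^{87}$Rb beam imply an area of at most $10(1)\hbar$ and at least $1.1(1)\times10^4$ atoms in one longitudinal mode.
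\end{abstract}

\maketitle

Interferometers fed by atom lasers \cite{robins} require beams that fill few modes, and a means of verifying this after the beam has propagated. The coherence of elongated clouds has been measured by Bragg interferometry \cite{cacciapuoti,hugbart} and by superradiant pump-probe spectroscopy (SPPS) \cite{yoshikawa}. Moore, Gupta, Murch and Stamper-Kurn \cite{moore} made SPPS insensitive to the velocity chirp of a dispersing beam by giving the pump and probe different recoil momenta. They inferred that a beam in a circular waveguide occupied a phase-space area of at most $9(1)\hbar$. That inference posits a Gaussian Wigner function and treats the atoms as independent. Both are assumptions about the state being tested, and both may fail once a beam has been heated or has developed phase fluctuations.

A state $\rho$ of one degree of freedom is specified by the Fourier transform of its Wigner function,
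\begin{equation}
\chi(b,s)=\Tr\left[\rho\,e^{i(bx+sp)}\right].
\end{equation}
We set $\hbar=1$ except when quoting areas. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho$. The number of occupied modes of order $\alpha>1$ and the phase-space area are
\begin{equation}
M_\alpha=\Big(\sum_j\lambda_j^\alpha\Big)^{-1/(\alpha-1)},\qquad
{\cal A}=\frac{\hbar}{2}M_2 .
\label{modes}
\end{equation}
For a Gaussian state, ${\cal A}$ equals the rms area ${\cal A}_{rms}=\sigma_x\sigma_p\sqrt{1-\eta^2}$ used in Ref.~\cite{moore}, where $\eta$ is the position-momentum correlation coefficient.

In this Letter we remove both assumptions. We bound $M_\alpha$ by the beam length and an integral of the SPPS decay curve, with the best possible constant for every $1<\alpha\le3$. The curve may have any shape, and the phase-space projection angle need not be known. We extend the bound to arbitrary many-body states and obtain a lower limit on the condensate fraction. We then apply these results to the data of Ref.~\cite{moore}.

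The closest earlier results are the purity-bounded uncertainty relations of Bastiaans, Dodonov and Man'ko \cite{bastiaans,dodonov,karelin}, which give ${\cal A}\le\frac98{\cal A}_{rms}$ for every state. They require a momentum variance, which a decay curve of finite precision does not control. For example, take the Gaussian state inferred in Ref.~\cite{moore}, with $\sigma_x\sigma_p=310\hbar$ and $1-\eta=4.9\times10^{-4}$. Replace 1\% of it by the uncorrelated Gaussian of the same widths. The position and momentum distributions are unchanged, and the normalized SPPS signal changes by at most $0.02$ at every setting. Yet $\eta$ becomes $0.99\,\eta$, and ${\cal A}_{rms}$ rises to $45\hbar$. The rms area therefore cannot be certified at the reported level. The relations of Refs.~\cite{birula,rudnicki} avoid variances, but do not limit the number of occupied modes.

Consider $N$ guided atoms in an arbitrary state of longitudinal motion. We adopt the scattering model behind Ref.~\cite{moore}: the pulses are short and uniform, the atoms move freely during the delay $\tau$, and the signal is the initial rate of scattering into one optical mode. Label unscattered and recoiling atoms by $|0\rangle$ and $|1\rangle$. A pump with recoil $q_1$ transfers a fraction $\epsilon$ of the atoms, so that pump and delay together act on each atom as
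\begin{equation}
T=e^{-ip^2\tau/2m}\left(\sqrt{1-\epsilon}\,|0\rangle+\sqrt{\epsilon}\,e^{iq_1x}|1\rangle\right).
\end{equation}
A probe with recoil $q_2$ scatters at a rate $\Gamma\propto\langle J^\dagger J\rangle$, where $J=\sum_je^{iq_2x_j}|1\rangle\langle0|_j$. Free evolution replaces $x$ by $x+p\tau/m$. Up to a phase common to all atoms,
\[
T^\dagger e^{iq_2x}|1\rangle\langle0|\,T=\sqrt{\epsilon(1-\epsilon)}\;e^{i(bx+sp)},
\]
with $b=q_2-q_1$ and $s=q_2\tau/m$. Separating the one-atom and two-atom terms of $J^\dagger J$ gives
\begin{align}
\Gamma&\propto N(1-\epsilon)\left[1+(N-1)\,\epsilon\,C(b,s)\right],\\
C(b,s)&=\left\langle e^{ib(x_1-x_2)+is(p_1-p_2)}\right\rangle ,
\label{signal}
\end{align}
where atoms 1 and 2 are a randomly chosen pair. The signal, with its constant background removed and normalized at $b=s=0$, is thus $C$. For independent atoms $C=|\chi|^2$, which is the expression of Ref.~\cite{moore} when $q_2\simeq q_1$. A scan of the delay at constant projection angle follows a line $b=\kappa s$.

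In other words, SPPS measures relative motion. Let $\rho_r$ be the reduced state of the canonical pair $(x_1-x_2)/\sqrt2$, $(p_1-p_2)/\sqrt2$. For every many-body state,
\begin{equation}
C(b,s)=\chi_r(\sqrt2\,b,\sqrt2\,s).
\label{relative}
\end{equation}
The position variance of $\rho_r$ is $\frac12\langle(x_1-x_2)^2\rangle$, the expected sample variance of the positions in a single image. For independent atoms in a Gaussian state, $\rho_r$ is simply $\rho$ moved to the origin. The area of $\rho_r$ therefore extends the area of Ref.~\cite{moore} to correlated beams.

We now state the main result. For $1<\alpha\le3$ define
\[
\gamma=\frac{\alpha}{\alpha-1},\qquad \nu=\gamma+\frac12,\qquad r=\frac{\nu}{\nu-1},
\]
and $c_\gamma=\frac1{2\pi}\int_{-1}^1(1-y^2)^\gamma dy$. \emph{Every state of finite rms length $\sigma$ satisfies, for every $\kappa$,}
\begin{equation}
M_\alpha\le\frac{K_\alpha\,\sigma}{\int_{-\infty}^{\infty}|\chi(\kappa s,s)|^\nu\,ds},
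\label{main}
\end{equation}
\emph{where the smallest possible constant is}
\begin{equation}
K_\alpha=2\pi c_\gamma\,\frac{(2\nu)^\nu}{(2\gamma)^\gamma}\sqrt{\frac{r^{\nu-1}}{\nu}} .
\label{constant}
\end{equation}
In particular, $K_2=\sqrt2\,(5/3)^{7/4}$ and $K_3=2\pi/\sqrt3$. The integrand is even in $s$, so positive delays suffice. Any underestimate of $|\chi|$ leaves the bound valid. One may therefore omit unmeasured delays and ignore a factor that attenuates the signal, such as transverse phase mismatch.

The proof uses two published inequalities. The first is the sharp Lieb-Thirring inequality \cite{lt,aizenman}. For $\gamma\ge3/2$ and $V\ge0$, the negative eigenvalues $E_1\le E_2\le\dots$ of $-d^2/dp^2-V(p)$ obey
\begin{equation}
\sum_j|E_j|^\gamma\le c_\gamma\int V^\nu dp .
\label{lt}
\end{equation}
We pad a finite list of eigenvalues with zeros. The second is Beckner's inequality \cite{beckner}. For $\nu\ge2$ and $\hat n(s)=\int e^{isp}n(p)\,dp$,
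\begin{equation}
\int|\hat n|^\nu ds\le2\pi\sqrt{\frac{r^{\nu-1}}{\nu}}\left(\int |n|^r dp\right)^{\nu-1},
\label{beckner}
\end{equation}
with equality for Gaussians.

A translation and a quadratic phase change neither $\sigma$ nor the $\lambda_j$, so we may take $\langle x\rangle=0$ and $\kappa=0$. Then $\chi(0,s)=\hat n(s)$, where $n(p)$ is the momentum distribution. Each eigenvector $u$ of $\rho$ obeys $|u(p)|^2\le\|u\|\,\|u'\|$. Hence $n\le\sigma$, and $I=\int n^r dp$ is finite. Choose
\begin{equation}
V=\frac{2\nu\sigma^2}{I}\,n^{r-1},\qquad\text{so that}\quad\int Vn\,dp=2\nu\sigma^2 .
\label{potential}
\end{equation}
In the momentum representation $x^2=-d^2/dp^2$. The variational principle, H\"older's inequality and Eq.~(\ref{lt}) give, in turn,
\begin{align}
2\gamma\sigma^2&=\Tr\left[\rho\,(V-x^2)\right]\le\sum_j\lambda_j|E_j|\nonumber\\
&\le\Big(\sum_j\lambda_j^\alpha\Big)^{1/\alpha}\Big(c_\gamma\int V^\nu dp\Big)^{1/\gamma}.
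\label{chain}
\end{align}
This step is the known duality between Lieb-Thirring bounds and norms of density matrices \cite{lions,fgl}. Raising it to the power $\gamma$, we find
\begin{equation}
M_\alpha\le\frac{c_\gamma\int V^\nu dp}{(2\gamma\sigma^2)^\gamma}
=c_\gamma\frac{(2\nu)^\nu}{(2\gamma)^\gamma}\,\frac{\sigma}{I^{\nu-1}} .
\label{middle}
\end{equation}
In general $I$ depends on the phase of $\chi$, which the signal $|\chi|^2$ does not reveal. Equation~(\ref{beckner}) bounds $I$ from below using the modulus alone, and Eq.~(\ref{main}) follows.

To establish optimality, consider the Gaussian decay $|\chi|^2=e^{-s^2/{\cal L}^2}$, the form fitted in Ref.~\cite{moore}. Let $M_\alpha^*$ be the supremum of $M_\alpha$ over all states with exactly this curve and with length $\sigma>{\cal L}/2$. We claim that
\begin{equation}
a_\alpha\left(\frac{\sigma}{\cal L}-\frac12\right)\le M_\alpha^*\le a_\alpha\frac{\sigma}{\cal L},
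\qquad a_\alpha=K_\alpha\sqrt{\frac{\nu}{2\pi}} .
\label{twosided}
\end{equation}
The upper bound is Eq.~(\ref{main}). For the lower bound, let $|x,p\rangle$ be Gaussian wave packets with position variance $\sigma{\cal L}/2$ and momentum variance $1/(2\sigma{\cal L})$. Put
\[
\sigma_0^2=\sigma^2-\frac{\sigma{\cal L}}2,\qquad w^2=\frac1{{\cal L}^2}-\frac1{2\sigma{\cal L}} .
\]
Let $n_0(p)$ be the centered Gaussian distribution of variance $w^2$, and construct $V$ from $n_0$ and $\sigma_0$ by Eq.~(\ref{potential}). Define
\begin{align}
\rho&=\iint f(x,p)\,|x,p\rangle\langle x,p|\,dx\,dp,\nonumber\\
f&=Z\left[V(p)-x^2\right]_+^{\gamma-1},
\label{extremal}
\end{align}
where $[\,\cdot\,]_+$ is the positive part and $Z$ normalizes $f$.

Integration over $x$ gives $\int f\,dx=2\pi c_\gamma(\nu/\gamma)ZV^{\nu-1}$. This is proportional to $n_0$, and hence equal to it. Write
\[
Y=\iint[V-x^2]_+^\gamma\,dx\,dp=2\pi c_\gamma\int V^\nu dp .
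\]
Then $(\nu/\gamma)ZY=\int Vn_0\,dp=2\nu\sigma_0^2$, so $ZY=2\gamma\sigma_0^2$. Since $\iint(V-x^2)f=ZY$, it follows that $\iint x^2f=\sigma_0^2$. Adding the variances of the packets shows that $\rho$ has length $\sigma$ and a Gaussian momentum distribution of variance ${\cal L}^{-2}$, as required.

Each eigenvalue of $\rho$ is an average of $2\pi f$ with the weight $|\langle x,p|u\rangle|^2/2\pi$ of its eigenvector. Jensen's inequality, summed over eigenvectors, gives the Berezin-Lieb bound \cite{berezin}
\[
\Tr\rho^\alpha\le(2\pi)^{\alpha-1}\iint f^\alpha=(2\pi)^{\alpha-1}Z^\alpha Y .
\]
Thus $M_\alpha\ge Y/[2\pi(ZY)^\gamma]$, which is the right side of Eq.~(\ref{middle}) evaluated for $n_0$ and $\sigma_0$. Because $n_0$ saturates Eq.~(\ref{beckner}), this equals $a_\alpha\sigma_0w=a_\alpha(\sigma/{\cal L}-\frac12)$. This proves Eq.~(\ref{twosided}). The limit $\sigma/{\cal L}\to\infty$ shows that $K_\alpha$ cannot be lowered.

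For the area, $a_2/2=1.0904$ and
\begin{equation}
{\cal A}\le1.091\,\hbar\,\sigma/{\cal L}.
\label{area}
\end{equation}
The Gaussian ansatz gives the coefficient 1, which the states (\ref{extremal}) show to be too small for large $\sigma/{\cal L}$. The variance bound gives $1.125$, and only if the curvature of the signal at $s=0$ is known exactly.

At $\alpha=3$, equality in Eq.~(\ref{main}) is reached for any finite set of distinct occupations. The states come from reflectionless potentials, the known optimizers of Eq.~(\ref{lt}) at $\gamma=3/2$ \cite{ggkm,fgl}. Such a potential with levels $-\lambda_j^2$ and real normalized eigenfunctions $u_j$ obeys $V=4\sum_j\lambda_ju_j^2$ and $\int V^2dp=\frac{16}3\sum_j\lambda_j^3$. The state $\sum_j\lambda_j|u_j\rangle\langle u_j|$ then has $\int n^2dp=\sigma^2=\frac13\sum_j\lambda_j^3$. Both sides of Eq.~(\ref{main}) equal $(\sum_j\lambda_j^3)^{-1/2}$.

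We next allow arbitrary correlations between the atoms. Applying Eq.~(\ref{main}) to $\rho_r$ and using Eq.~(\ref{relative}) gives
\begin{equation}
M_\alpha(\rho_r)\le\frac{K_\alpha\,\sigma}{\sqrt2\int|C(\kappa s,s)|^\nu\,ds},
\label{manybody}
\end{equation}
where $\sigma$ is now the single-image length. For $C=e^{-s^2/{\cal L}^2}$ the right side is again $a_\alpha\sigma/{\cal L}$. Equation~(\ref{area}) therefore holds for the relative motion in \emph{every} $N$-atom state. A pure Gaussian condensate has ${\cal A}=\hbar\sigma/{\cal L}$, so the best coefficient for $N$ bosons lies between 1 and $1.091$. We have not determined it exactly.

For identical bosons in one transverse mode, $\rho_r$ contains only even wave functions. This exclusion of half the modes is not what makes the area small, as the following refinement shows. The potential $V$ is now even, and its levels alternate in parity. Only $E_1,E_3,\dots$ enter Eq.~(\ref{chain}), whose sum becomes
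\[
\sum_j\lambda_j|E_{2j-1}|\le\lambda_1|E_1|+\sum_{j\ge2}\frac{\lambda_j}2\left(|E_{2j-2}|+|E_{2j-1}|\right).
\]
The rest of the proof is unchanged. Hence Eq.~(\ref{manybody}) holds even for the larger mode number computed from the list $\lambda_1,\frac{\lambda_2}2,\frac{\lambda_2}2,\frac{\lambda_3}2,\frac{\lambda_3}2,\dots$.

It is natural to ask whether the signal also certifies condensation, meaning a large eigenvalue of the one-body density matrix \cite{penrose}. In the laboratory frame it cannot. A random boost of the whole beam, with Gaussian spread $\Delta$, leaves $C$ and $\sigma$ unchanged. It multiplies $\rho(x,x')$ by $e^{-\Delta^2(x-x')^2/2}$, so $\Tr\rho^2\to0$ as $\Delta\to\infty$. As is known \cite{pethick,gajda,drummond}, condensation should instead be judged in a frame that moves with the cloud.

We fix such a frame using a few randomly chosen reference atoms. Measure $P=p+\kappa x$ for one atom and the mean position $\bar x$ of $k$ others. Subtract these values from the canonical coordinates $(x,P)$ of all the remaining atoms. This is a rigid displacement of the beam. Let $\tilde\rho$ be the resulting one-body density matrix, averaged over the outcomes.

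In the state $\tilde\rho$, the variable $P$ is distributed as $P_1-P_2$, so $\tilde\chi(\kappa s,s)=C(\kappa s,s)$. The position is distributed as $x_1-\bar x$. Its mean vanishes, and its variance is
\[
\left(\langle x_1^2\rangle-\langle x_1x_2\rangle\right)(1+1/k)=\sigma^2(1+1/k).
\]
Since $\sum_j\lambda_j^3\le\lambda_1^2$, any state has $\lambda_1\ge1/M_3$. Equation~(\ref{main}) with $\alpha=3$ then gives, for every $N$-atom state,
\begin{equation}
\lambda_1(\tilde\rho)\ge\frac{\sqrt3}{2\pi\sigma\sqrt{1+1/k}}\int C(\kappa s,s)^2\,ds .
\label{condensate}
\end{equation}
For a Gaussian curve and $1\ll k\ll N$, the certified condensate fraction is $0.345\,{\cal L}/\sigma$. The reference measurements only define the frame and need not be performed. For independent atoms no change of frame is needed, and $\lambda_1\ge{\cal L}/(a_3\sigma)>0.488\,{\cal L}/\sigma$.

So far the projection angle has been unknown but constant. In a curved guide it is constant only to first order in the delay, and the emission direction may also drift. The area can still be bounded along an arbitrary path $b(s)$. Center the state, and put $F_s(X)=|\rho(X+\frac s2,X-\frac s2)|$ and $G(s)=\int F_s\,dX$. Then $|\chi(b,s)|\le G(s)$ for all $b$, and $\Tr\rho^2=\iint F_s^2\,dX\,ds$.

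Positivity of $\rho$ gives $2|\rho(x,x')|\le\rho(x,x)+\rho(x',x')$, so $\int X^2F_s\,dX\le S^2\equiv\sigma^2+s^2/4$. As in inequalities of Carlson type \cite{carlson}, the Cauchy-Schwarz inequality yields, for any $d>0$,
\[
d^2G-S^2\le\int[d^2-X^2]_+F_s\,dX\le\Big(\frac{16d^5}{15}\int F_s^2\,dX\Big)^{1/2}.
\]
Choosing $d^2=5S^2/G$ wherever $G>0$, and integrating over $s$, we obtain
\begin{equation}
\Tr\rho^2\ge\frac3{5\sqrt5}\int\frac{|\chi(b(s),s)|^{5/2}}{\sqrt{\sigma^2+s^2/4}}\,ds .
\label{anypath}
\end{equation}
For a Gaussian curve, the numerator is a Gaussian weight of variance $2{\cal L}^2/5$. Jensen's inequality in the variable $s^2$ then gives
\begin{equation}
{\cal A}\le1.176\,\hbar\sqrt{\sigma^2/{\cal L}^2+1/10}.
\label{anyarea}
\end{equation}
This applies to $\rho$ for independent atoms and to $\rho_r$ in general. For $\sigma\gg{\cal L}$, complete ignorance of the path costs less than 8\%.

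We now turn to the beam of Ref.~\cite{moore}, taking its published Gaussian fit to represent the decay curve. After half a revolution, the $3\times10^5$ atoms had $\sigma=120\,\mu$m. The longest $1/e$ decay time was $1.1(1)\,$ms, corresponding to ${\cal L}=13(1)\,\mu$m. The uncertainties below are those propagated from ${\cal L}$.

Equation~(\ref{area}) gives ${\cal A}\le10(1)\hbar$ with no assumption on the longitudinal state. Little room remains for improvement. At the central values the bound is $10.07\hbar$, while the state (\ref{extremal}) has the same length and decay curve and an area of at least $9.5\hbar$. If the projection angle drifts arbitrarily, Eq.~(\ref{anyarea}) gives $11(1)\hbar$. At constant angle, Eq.~(\ref{condensate}) with $k=10^3$ places at least $3.7(3)\%$ of the beam, or $1.1(1)\times10^4$ atoms, in one mode. For independent atoms the fraction is at least $5.3(4)\%$.

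These bounds are insensitive to the details of the fit. Discarding all delays beyond the $1/e$ time multiplies the integral in Eq.~(\ref{manybody}), at $\alpha=2$, by $\mathrm{erf}\sqrt{5/2}=0.975$. The 1\% admixture considered earlier raises the variance bound to $50\hbar$. It leaves the signal above $0.98$ times its former value, and so raises ours by less than 6\%.

The numerical conclusions remain conditional on the scattering model. Reference~\cite{moore} found the longest decay at an orbital angle of $4^\circ$ where $31^\circ$ was predicted, and we do not explain this difference. A miscalibrated or drifting projection angle is covered by the bounds above. Simultaneous emission into many modes, which is possible at small Fresnel number, is a separate matter.

Its effect can be stated exactly for a Gaussian acceptance. Averaging $C$ over $b$ with variance $\beta^2$ inserts a factor $e^{-\beta^2X^2}$ into the integral over $X$ that defines $\chi_r$. The normalized signal, multiplied by $e^{-\beta^2s^2/2}$, then obeys Eq.~(\ref{relative}) with $\rho_r$ replaced by
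\begin{equation}
\rho_r'\propto e^{-\beta^2x^2/2}\,\rho_r\,e^{-\beta^2x^2/2}.
\end{equation}
The area bounds hold for $\rho_r'$ with its own rms length. They then describe pairs separated by less than about $1/\beta$. This makes precise the suggestion of Ref.~\cite{moore} that only short portions of the beam were probed.

In conclusion, bichromatic SPPS measures the relative motion of atom pairs, and a single decay curve limits the number of modes that this motion occupies. We have found the optimal bound of this form for independent atoms and shown that it extends, with the same value for Gaussian curves, to all many-body states. Estimates of phase-space area and condensate fraction from SPPS thus need no model of the state of the beam.

\end{document}
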